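\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A Short Proof That Plane Partial 3-Trees\\ of Bounded Degree Need Few Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jel\'inek, Jel\'inkov\'a, Kratochv\'il, Lidick\'y, Tesa\v{r} and Vysko\v{c}il
proved that a plane partial 3-tree of maximum degree $\Delta$ can be drawn with
non-crossing segments of $\cO(\Delta^5)$ distinct slopes, keeping its embedding.
We give a short proof of their theorem by a direct induction on the triangles of
a 3-tree containing the graph. The proof also lowers the bound to
$\cO(\Delta^4)$.
\end{abstract}

\section{Introduction}

The \emph{slope number}, which goes back to Wade and Chu~\cite{wc}, measures how
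few directions suffice for the edges of a graph drawn with straight segments. A
vertex of degree $\Delta$ forces at least $\Delta/2$ directions. In general there
is no upper bound in terms of the maximum degree, as shown by Bar\'at, Matou\v{s}ek
and Wood~\cite{bmw} and by Pach and P\'alv\"olgyi~\cite{pp}.

For a planar graph one may also forbid crossings, which gives the \emph{planar
slope number}. If the graph is \emph{plane}, so that it comes with an embedding
and an outer face which the drawing must respect, we get the \emph{plane slope
number}. Dujmovi\'c et al.~\cite{desw} asked whether the latter is bounded by a
function of the maximum degree $\Delta$ for maximal outerplanar graphs. Keszegh,
Pach and P\'alv\"olgyi~\cite{kpp} later drew all planar graphs with
$2^{\cO(\Delta)}$ slopes.

Polynomial bounds are known for graphs of small tree-width. A \emph{3-tree} is a
graph grown from a triangle by repeatedly joining a new vertex to three mutually
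adjacent old ones, and its subgraphs are the \emph{partial 3-trees}. Jel\'inek et
al.~\cite{jjkltv} answered the question of Dujmovi\'c et al.\ by proving that plane
partial 3-trees have plane slope number $\cO(\Delta^5)$. Linear bounds have since
been found for outerplanar graphs~\cite{kmw}, partial 2-trees~\cite{llmn} and Halin
graphs~\cite{cddlm}. For the whole class we know of no other proof and no better
bound. We prove the following.

\begin{theorem}\label{thm:main}
Every plane partial 3-tree of maximum degree $\Delta$ has plane slope number
$\cO(\Delta^4)$.
\end{theorem}

The same bound follows for the planar slope number of planar partial 3-trees.

The proof in~\cite{jjkltv} completes the graph to a 3-tree and decomposes it, level
by level, into outerplanar pieces called tripods. It then rebuilds the completion
so that the tripods have bounded degree, and assembles a drawing of each tripod
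from separate constructions for three kinds of subgraphs. We accept any completion
as it is, and we use neither levels nor tripods. Two changes make this possible. A
triangle is split along a single path starting at its largest angle. Everything
else is drawn on paths parallel to this one, and one rule spaces the vertices of
all these paths.

Several ideas come from~\cite{jjkltv}. The main one is to work with a finite family
of triangle shapes, and to place in each triangle a small rotated figure whose own
shapes do not depend on that triangle. Straight spines, fans ending on parallel
lines, and thin triangles for inessential parts also appear there. So does the
device of shrinking a long strip geometrically from both ends, which is used there
to draw ``adders''. We use none of the lemmas of that paper. Like its authors, we
start from a completion theorem of Kratochv\'il and Vaner.

\section{Preliminaries}

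All drawings are free of crossings, but their edges may be curves unless we say
otherwise. Two figures are \emph{homothetic} if they differ by a translation and a
scaling with a positive factor.

A \emph{plane 3-tree} arises from a triangle by repeatedly placing a vertex in an
inner face and joining it to the three corners of that face. It is a triangulation,
so its embedding is determined by its outer triangle and the orientation of that
triangle.

\begin{theorem}[Kratochv\'il and Vaner~\cite{kv}]\label{thm:kv}
Any drawing of a planar partial 3-tree with at least three vertices can be extended
to a plane 3-tree by adding edges only.
\end{theorem}

Let $t$ be a triangle (a 3-cycle) of a plane 3-tree. We call $t$ \emph{empty} if no
vertex lies inside it. At some stage of the construction $t$ was an inner face.
Hence, if $t$ is not empty, the first vertex placed inside it is adjacent to all
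its corners. This vertex is the \emph{centre} of~$t$.

A \emph{frame} is an affine coordinate system $(X,Y)$ with basis $e_1,e_2$, where
the direction of $e_1$ is a multiple of $\pi/6$, and $e_2$ is perpendicular to
$e_1$ and five times shorter. Translating or scaling a frame, or \emph{reflecting}
it by $Y\mapsto -Y$, gives another frame. Up to homothety there are 24 frames.
Lengths and words such as horizontal, above and integer point refer to the frame in
use. Angles and slopes always refer to the plane itself.

\section{Plane partial 3-trees}

Fix a plane partial 3-tree $G$ with at least three vertices and maximum degree at
most $\Delta$, where $\Delta\ge1$. Let $H$ be a plane 3-tree obtained from $G$ by
Theorem~\ref{thm:kv}, and put $K=50\Delta$. We shall draw all of $H$, but only the
edges of $G$ have to be straight.

We split a nonempty triangle of $H$ into smaller triangles, called \emph{tiles}, in
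two ways; see Figure~\ref{fig:tiles}. Every tile has fewer vertices inside it than
the original triangle.

The \emph{spine} of a triangle $xyz$ from $z$ is the path $w_0w_1\dots w_s$ in which
$w_0=z$, each $w_{i+1}$ is the centre of $xyw_i$, and $xyw_s$ is empty. The tiles
are $xyw_s$, the triangles $xw_iw_{i+1}$ with \emph{apex} $x$, and the triangles
$yw_iw_{i+1}$ with apex~$y$.

Now let $xuv$ be a triangle with apex $x$ and centre $c$. The spines of $xuc$ and
$xvc$ from $c$ together form a path, the \emph{bar} of $xuv$. We direct it so that
the neighbours of $u$ come first. Every edge of the bar lies in an \emph{upper
tile} with apex $x$ and in a \emph{lower tile} with apex $u$ or $v$. The remaining
tiles are the \emph{central tile} $cuv$ and two empty triangles at the ends of the
bar.

The \emph{load} of a triangle with a given apex is the number of $G$-neighbours of
the apex that lie strictly inside the triangle. The triangle is \emph{loaded} if
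this number is positive.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.95]
\draw (0,0) node[left]{$x$} -- (4,0) node[right]{$y$}
      -- (2,3) node[above]{$z$} -- cycle;
\foreach \h in {2.1,1.4,0.7}
  {\draw (0,0)--(2,\h)--(4,0); \fill (2,\h) circle (1.8pt);}
\draw[very thick] (2,3)--(2,0.7);
\draw (6,0) node[left]{$u$} -- (10,0) node[right]{$v$}
      -- (8,3) node[above]{$x$} -- cycle;
\foreach \p in {7.1,7.55,8,8.5,8.9}
  {\draw (8,3)--(\p,1.2); \fill (\p,1.2) circle (1.8pt);}
\foreach \p in {7.1,7.55,8} {\draw (6,0)--(\p,1.2);}
\foreach \p in {8,8.5,8.9} {\draw (10,0)--(\p,1.2);}
\draw[very thick] (7.1,1.2)--(8.9,1.2);
\node at (8,0.9) {$c$};
\end{tikzpicture}
\caption{A spine (left) and a bar (right), with their tiles.}\label{fig:tiles}
\end{figure}

Next we choose our shapes. A subinterval of $[-K,K]$ is \emph{admissible} if it has
one of the forms
\[
[i,\,j],\qquad \Bigl[i+\tfrac aK,\;i+\tfrac{a+1}K\Bigr],\qquad
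\Bigl[i+\tfrac aK,\;i+1\Bigr]
\]
with integers $i<j$ and $0\le a<K$. A geometric triangle is \emph{standard} if, in
some frame, one side is an admissible interval of the $X$-axis and the opposite
corner belongs to $\{0,\frac12\}\times\{\frac12,1,\frac32,2,\frac52,3\}$. Up to
homothety there are $\cO(\Delta^2)$ standard triangles.

Let $e$ be a horizontal segment of length $\ell$. The \emph{tent} and the
\emph{sliver} over $e$ are the solid triangles with base $e$ whose tips lie above
the midpoint of $e$, at heights $\ell/2$ and $\ell/(4K)$ respectively. Every sliver
is standard, being homothetic to the triangle with corners $(\pm K,0)$ and
$(0,\frac12)$. A closed curve containing $e$ \emph{encloses} the tent or the sliver
if all its points outside $e$ lie strictly inside the curve.

A point $x$ \emph{dominates} $e$ if it lies strictly above both lines through the
slanted sides of the tent. The triangle spanned by $x$ and $e$ then encloses the
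tent and the sliver. Since all tents in a frame are homothetic, the following is
immediate.

\begin{observation}\label{obs:tent}
If a horizontal segment $e'$ lies in the tent over $e$, then so does the tent over
$e'$, and every point dominating $e$ dominates~$e'$.
\end{observation}

\begin{lemma}\label{lem:home}
Every geometric triangle has a labelling $x,y,z$ of its corners and a frame with
origin $z$ such that the segment $I=[0,K]\times\{0\}$ lies inside the triangle
(apart from $z$), the point $x$ dominates $I$, and $y$ dominates $I$ in the
reflected frame.
\end{lemma}
\begin{proof}
Let $z$ be a corner with the largest angle, which is at least $\pi/3$. Choose $e_1$
within $\pi/12$ of the bisector at $z$, and let $e_2$ point to the side of $x$.
Then $e_1$ points into the triangle, and its angles with $zx$ and $zy$ lie in
$[\pi/12,7\pi/12]$. As $5\tan(\pi/12)>1$, the coordinates of $x$ satisfy $Y>|X|$
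and those of $y$ satisfy $-Y>|X|$. Shortening the basis multiplies all coordinates
by a factor as large as we wish. For a short enough basis, both points satisfy
$|Y|>|X|+K$, and $(K,0)$ is inside the triangle.
\end{proof}

Fix such a \emph{home frame} for every standard triangle, making corresponding
choices for homothetic triangles. Let $S$ consist of the following slopes, taken
over all standard triangles:
\begin{itemize}
\item the slopes of the three sides;
\item in the home frame, the slopes of the segments from $x$ to the integer points
of the tent over $I$, and likewise for $y$ in the reflected frame.
\end{itemize}
Each of the $\cO(\Delta^2)$ homothety classes contributes $\cO(\Delta^2)$ slopes,
so $|S|=\cO(\Delta^4)$. The horizontal slope of every frame belongs to~$S$.

Suppose that a triangle $t$ of $H$ has been drawn as a simple closed curve. A
\emph{filling} of $t$ is a drawing, inside this curve, of the vertices and edges of
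$H$ that lie inside $t$. It is \emph{good} if all the edges of $G$ among them are
segments with slopes in $S$. The theorem rests on two propositions.

\begin{proposition}\label{pro:standard}
If a triangle $t$ of $H$ is drawn as a standard triangle, then it has a good
filling.
\end{proposition}

\begin{proposition}\label{pro:tent}
Let $t=xuv$ be a triangle of $H$ with apex $x$ and load $d\ge1$, drawn with
straight sides. Suppose that in some frame $uv$ is horizontal, its ends are integer
points, its length $\ell$ satisfies $20d-10\le\ell\le20\Delta$, and $x$ dominates
$uv$. Then $t$ has a filling in which every edge of $G$ is a segment that either
has its slope in $S$ or joins $x$ to an integer point of the tent over~$uv$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{pro:standard}]
Graphs with fewer than three vertices are trivial. Otherwise, draw the outer
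triangle of $H$ as a standard triangle with the prescribed orientation, and take a
good filling. This drawing of $H$ has the prescribed embedding. Erasing the edges
that are not in $G$ leaves a straight-line drawing of $G$ with slopes in~$S$.
\end{proof}

We prove the two propositions together, by induction on the number of vertices
inside $t$. Empty triangles need no filling. Thus both propositions may be applied
to tiles, and so may the next lemma.

\begin{lemma}\label{lem:sliver}
Let $t=xuv$ have apex $x$ and load $0$, and suppose that
Proposition~\ref{pro:standard} holds for $t$. If $t$ is drawn so that, in some
frame, $uv$ is a horizontal segment and $t$ encloses the sliver over $uv$, then $t$
has a good filling.
\end{lemma}
\begin{proof}
Take a good filling of the sliver, with its tip in the role of $x$, and erase the
tip and its edges. The neighbours of $x$ inside $t$ now lie on the face containing
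the erased tip, and the true position of $x$ is on the boundary of this face. Join
$x$ to them by curves. Since the load is $0$, none of these edges is in~$G$.
\end{proof}

Both spines and bars will be spaced by the following rule. Take a directed path
whose edges have non-negative integer weights, exactly $k$ of them positive. Choose
a nonempty set of at most $m+1$ vertices, and let $d$ be $m$ plus the total weight.
The \emph{keys} are the chosen vertices and the ends of the edges of positive
weight. A \emph{layout} assigns increasing \emph{abscissas} in an interval $(0,L)$
to the vertices, as follows. The first key is at $1$ and the last at $L-1$. Two
successive keys are at distance $20w-10$ if they form an edge of weight $w>0$, and
at distance $1$ otherwise. The other vertices are placed, in order, anywhere in the
resulting unit gaps.

All keys have integer abscissas. They cut $[0,L]$ into at most $2k+m+2$ intervals,
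of which $k$ have total length $20(d-m)-10k$ and the rest have length $1$. Therefore
\begin{equation}\label{eq:layout}
L\le 20d-19m-9k+2.
\end{equation}

\subsection{Proof of Proposition~\ref{pro:standard}}

Label the corners of $t$ as in Lemma~\ref{lem:home}, and work in the home frame.
Consider the spine from $z$. Give each of its edges the larger of the loads of its
two tiles as weight. Lay the spine out, choosing $z$ and the $m$ other spine
vertices that are $G$-adjacent to $x$ or $y$. Here $d\le2\Delta$, so
\eqref{eq:layout} gives $L\le40\Delta+2\le K$. We may therefore draw the spine on
$I$, putting the vertex with abscissa $p$ at $(p-1,0)$. Note that this leaves $z$
at the origin.

Join $x$ and $y$ to the spine by segments. They do not cross, because $x$ and $y$
lie on opposite sides of the $X$-axis. Those that belong to $G$ end at integer
points of $I$, so their slopes are in $S$, as is the slope of the spine.

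It remains to fill the tiles with apex $x$; those with apex $y$ are treated
likewise in the reflected frame. By Observation~\ref{obs:tent}, $x$ dominates every
edge of the spine. A tile that is not loaded is filled by Lemma~\ref{lem:sliver}.
The base of a loaded tile has integer ends and length $20w-10$, where $w$ is at
least the load and at most $\Delta$. Such a tile is filled by
Proposition~\ref{pro:tent}. The exceptional edges allowed there join $x$ to integer
points of the tent over $I$, so their slopes are in $S$ too. \qed

\subsection{Proof of Proposition~\ref{pro:tent}}

We may assume that $u=(0,0)$ and $v=(\ell,0)$. The tent over $uv$ is then given by
$0\le Y\le\min(X,\ell-X)$.

Call the bar of a triangle with apex $x$ \emph{quiet} if it contains no
$G$-neighbour of $x$ and exactly one of its upper tiles is loaded. Let $t_1=t$. As
long as the bar of $t_j$ is quiet, let $t_{j+1}$ be its loaded upper tile. This
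yields nested triangles $t_1,\dots,t_n$, all with apex $x$ and load $d$. Write
$t_j=xu_jv_j$ and let $W_j$ be its bar, where $u_1=u$ and $u_{j+1}$ precedes
$v_{j+1}$ on $W_j$. Only $W_n$ is not quiet, so its upper tiles are the first to
have load smaller than $d$.

We draw these bars on horizontal lines. Their number is not bounded in terms of
$\Delta$, so we let them shrink towards the middle of the sequence and then grow
back to full size.

\paragraph{Laying out the bars.}
Give each edge of $W_j$ the load of its upper tile as weight. Choose the centre of
$t_j$ and the $m$ vertices of $W_j$ that are $G$-adjacent to $x$. The number $d$
in~\eqref{eq:layout} is then the load of $t_j$. For $j<n$ we have $m=0$ and $k=1$,
while for $j=n$ we have $m\ge1$ or $k\ge2$. Hence the layout of $W_j$ has length
\begin{equation}\label{eq:length}
L_j\le20d-7\le\ell+3\quad(j<n),\qquad L_n\le20d-16\le\ell-6.
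\end{equation}

We use the freedom left in the unit gaps as follows. A vertex of $W_j$ is
\emph{marked} if it is a key, is $G$-adjacent to $u_j$ or $v_j$, or belongs to a
loaded lower tile. Each edge of $G$ at $u_j$ or $v_j$ accounts for at most two
marks, so at most $4\Delta<K$ marked vertices are not keys. Inside each unit gap
$(i,i+1)$, put the marked vertices at $i+\frac1K,\,i+\frac2K,\dots$, and the
unmarked ones anywhere in the correct order. Then any two successive marked
vertices bound an admissible interval.

Finally, let $W_0$ be the edge $uv$, whose ends we regard as marked keys with
abscissas $-2$ and $\ell-2$. All abscissas on $W_0,\dots,W_n$ lie in
$[-2,20\Delta]$.

\paragraph{Placing the vertices.}
For $0\le j\le n$ let
\[
\lambda_j=2^{-\min(j,\,n-j)},\qquad
h_j=\begin{cases}1-\lambda_j&\text{if } j\le n/2,\\
                 1+\lambda_j&\text{if } j>n/2,\end{cases}
\]
so that $0=h_0<h_1<\dots<h_n=2$. Put the vertex of $W_j$ with abscissa $p$ at the
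point $(2+\lambda_jp,\;h_j)$. This keeps $u$ and $v$ in place and puts the keys of
$W_n$ at integer points.

All the bars lie in the tent. Indeed, their vertices satisfy $0<Y\le2<X$. On $W_n$
we have $X+Y\le\ell-2$ by~\eqref{eq:length}. On the other bars
$\lambda_j\le\frac12$ and $h_j\le\frac32$, so
$X+Y\le2+\frac{\ell+3}2+\frac32\le\ell$, because $\ell\ge10$.

\begin{observation}\label{obs:rows}
Let $W$ and $W'$ be consecutive paths among $W_0,\dots,W_n$, in either order.
\begin{enumerate}
\item[(a)] The triangle spanned by an edge of $W$ and a vertex of $W'$ encloses the
sliver over that edge on the side of~$W'$.
\item[(b)] If both ends of the edge are marked and the vertex is a key, then this
triangle is standard.
\item[(c)] A segment from a marked vertex of $W$ to a key of $W'$ has its slope
in~$S$.
\end{enumerate}
\end{observation}
\begin{proof}
Let $W=W_j$. Move the origin to $(2,1)$ and scale the basis by $\lambda_j$. A
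vertex with abscissa $p$ now has coordinates $(p,\pm1)$ if it is on $W$, and
$(rp,\pm r)$ if it is on $W'$, where $r\in\{\frac12,1,2\}$. The two lines are
distinct, so their distance is a multiple of $\frac12$ between $\frac12$ and $3$.
The $X$-coordinates on the two paths differ by at most $40\Delta+2<K$. Thus any
segment joining the paths is steeper than the slanted sides of a sliver, which
proves~(a).

The $X$-coordinate of a key of $W'$ is a multiple of $\frac12$ in $[-4,40\Delta]$.
Make the line of $W$ the $X$-axis, shift the origin along it by an integer, and
reflect if necessary, so that this key lies in
$\{0,\frac12\}\times\{\frac12,1,\dots,3\}$. The shift moves $[-2,20\Delta]$ into
$[-K,K]$, and it preserves the three forms of admissible intervals. This
proves~(b). Every marked vertex is an end of some admissible interval, so the
segment in (c) is a side of a standard triangle.
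\end{proof}

\paragraph{Drawing the edges.}
Draw as segments the edges of the bars, the edges from $u_j$ and $v_j$ to $W_j$ for
every $j$, and the edges from $x$ to $W_n$. They all lie inside $t$. The edges from
$u_j$ and $v_j$ run between the lines of $W_{j-1}$ and $W_j$ in left-to-right
order, and the edges from $x$ run above the line of $W_n$, so nothing crosses.
Consider those of the segments that belong to $G$. The ones on the bars are
horizontal. The ones from $u_j$ or $v_j$ to $W_j$ have slopes in $S$ by
Observation~\ref{obs:rows}(c), since $u_j$ and $v_j$ are keys of $W_{j-1}$. The ones
from $x$ end at keys of $W_n$, which are integer points of the tent.

The edges from $x$ to the quiet bars are still missing, and none of them is in $G$.
Consider the two inner faces of the present drawing that are incident with $xu$ and
$xv$. Together they have on their boundaries every vertex of the quiet bars, and
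every edge $e$ of weight $0$ on these bars. If such an edge $e$ lies on $W_j$ to the
left of $u_{j+1}v_{j+1}$, take the triangle spanned by $e$ and the first vertex of
$W_{j+1}$. If it lies to the right, use the last vertex of $W_{j+1}$ instead. These
triangles lie in the two faces and have disjoint interiors. By
Observation~\ref{obs:rows}(a) they enclose the slivers over their bases. We can
therefore draw the missing edges inside the two faces as curves avoiding these
slivers.

\paragraph{Filling the tiles.}
The inner faces of the drawing are now the tiles of $t_1,\dots,t_n$, other than
$t_2,\dots,t_n$ themselves. We fill the nonempty ones.
\begin{itemize}
\item The central tiles and the loaded lower tiles are standard by
Observation~\ref{obs:rows}(b). Apply Proposition~\ref{pro:standard}.
\item Every upper or lower tile that is not loaded encloses the sliver over its
base. For lower tiles this is Observation~\ref{obs:rows}(a). For upper tiles of
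quiet bars we have just arranged it. For upper tiles of $W_n$ it holds because $x$
dominates the edges of $W_n$, by Observation~\ref{obs:tent}. Apply
Lemma~\ref{lem:sliver}.
\item An upper tile of $W_n$ with load $w\ge1$ has a base of length $20w-10$, with
integer ends, dominated by $x$. Apply Proposition~\ref{pro:tent}. The exceptional
edges end at integer points of the tent over this base, which lies in the tent
over~$uv$.
\end{itemize}
This is the required filling of $t$. The induction is complete, and
Theorem~\ref{thm:main} follows. \qed

\section{Conclusion and open problems}

Our bound is a product of two quadratic factors: the number of standard shapes, and
the number of points in each shape at which a neighbour of a corner may be placed.
Reducing either factor would lower the exponent. We do not know whether
$\cO(\Delta)$ slopes suffice, as they do for partial 2-trees.

The argument depends on every nonempty triangle having a centre. It therefore does
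not settle the question, raised in~\cite{jjkltv}, of extending the polynomial bound
to planar graphs of larger constant tree-width.

\begin{thebibliography}{10}

\bibitem{bmw}
J.~Bar\'at, J.~Matou\v{s}ek and D.~R. Wood,
Bounded-degree graphs have arbitrarily large geometric thickness,
\emph{Electron. J. Combin.} 13 (2006), R3.

\bibitem{cddlm}
S.~Chaplick, G.~Da~Lozzo, E.~Di~Giacomo, G.~Liotta and F.~Montecchiani,
Planar drawings with few slopes of Halin graphs and nested pseudotrees,
arXiv:2105.08124.

\bibitem{desw}
V.~Dujmovi\'c, D.~Eppstein, M.~Suderman and D.~R. Wood,
Drawings of planar graphs with few slopes and segments,
\emph{Comput. Geom.} 38 (2007), 194--212.

\bibitem{jjkltv}
V.~Jel\'inek, E.~Jel\'inkov\'a, J.~Kratochv\'il, B.~Lidick\'y, M.~Tesa\v{r} and
T.~Vysko\v{c}il,
The planar slope number of planar partial 3-trees of bounded degree,
\emph{Graphs Combin.} 29 (2013), 981--1005; arXiv:1012.4137.

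\bibitem{kpp}
B.~Keszegh, J.~Pach and D.~P\'alv\"olgyi,
Drawing planar graphs of bounded degree with few slopes,
\emph{SIAM J. Discrete Math.} 27 (2013), 1171--1183.

\bibitem{kmw}
K.~Knauer, P.~Micek and B.~Walczak,
Outerplanar graph drawings with few slopes,
\emph{Comput. Geom.} 47 (2014), 614--624.

\bibitem{kv}
J.~Kratochv\'il and M.~Vaner,
A note on planar partial 3-trees, arXiv:1210.8113, Theorem~1 and Section~2.

\bibitem{llmn}
W.~Lenhart, G.~Liotta, D.~Mondal and R.~I. Nishat,
Planar and plane slope number of partial 2-trees,
in \emph{Graph Drawing 2013}, LNCS 8242, Springer, 412--423.

\bibitem{pp}
J.~Pach and D.~P\'alv\"olgyi,
Bounded-degree graphs can have arbitrarily large slope numbers,
\emph{Electron. J. Combin.} 13 (2006), N1.

\bibitem{wc}
G.~A. Wade and J.-H. Chu,
Drawability of complete graphs using a minimal slope set,
\emph{Comput. J.} 37 (1994), 139--142.

\end{thebibliography}

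\end{document}
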